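\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SL}{\mathfrak{sl}}
\newcommand{\pw}{\partial w}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bK}{\overline{\mathcal{K}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\overline{\mathcal{H}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bG}{\overline{\mathcal{G}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}

\title[$\SL_n$ invariants and amphichiral knots]{Equivariant $\SL_n$ concordance invariants, rational homology balls, and amphichiral knots}
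\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lewark and Lobb extracted from equivariant $\SL_n$ knot cohomology a concordance invariant $S_n$, which determines their Upsilon-like function $\gimel_n$ and the slice genus bounds coming from separable potentials. They left open whether these invariants can detect torsion. We prove that, for every $n$, they are trivial on every negative amphichiral knot.

This follows from a result about $4$-manifolds. We show that $S_n$ is invariant under concordance in the double of any $2$-handlebody with $b_2=0$, and that the associated genus bounds hold there.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Where the question comes from}
Fix $n\geq 2$ and write
\[ R=\CC[a_0,\dots,a_{n-1}],\qquad \pw=x^n+a_{n-1}x^{n-1}+\dots+a_0,\qquad A=R[x]/\pw . \]
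Equivariant Khovanov--Rozansky cohomology \cite{KR,Kra} assigns to a basepointed knot $K$ a complex $C(K)$ of free graded $A$-modules. Its cohomology $H(K)$ becomes free of rank one once the derivative $\pw'$ is inverted. Call an $A$-linear cochain map \emph{local} if it induces an isomorphism on cohomology after this localization. A connected cobordism of genus $g$ in $S^3\times[0,1]$ induces a local map of quantum degree $2(n-1)g$.

This fact underlies Rasmussen's invariant $s$ \cite{Ras}, the bounds of Lobb and Wu \cite{Lob,Wu1}, the slice-torus invariants of \cite{LL1}, and the piecewise linear function $\gimel_n$ of \cite{LL2}. Lewark and Lobb \cite{LL2} showed that all of them are determined by one concordance invariant $S_n(K)$, the unique indecomposable summand of $C(K)$ of Euler characteristic one. We call $S_n(K)$ \emph{trivial} if it agrees with its value on the unknot $U$. For $n=2$ it is equivalent to $s$. Our main concern is the case $n\geq3$, where it contains much more.

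Since $\gimel_n$ is not additive, it might be non-zero on a knot of finite concordance order. This possibility is left open in \cite[\S1.5]{LL2}. All the torsion elements of which we are aware are represented by \emph{negative amphichiral} knots, those isotopic to the reverse $-K$ of their mirror image. Such knots are slice in rational homology balls \cite{Kaw,DLS}. So one is led to ask whether a surface in a rational homology ball induces a local map. In Floer theory, surfaces in general $4$-manifolds induce maps by construction. Here the maps are built from movies of diagrams in $S^3$, and nothing of the kind is given.

\subsection{A few words about earlier work}
For $s$, the corresponding question about homotopy balls lies behind the proposal of Freedman--Gompf--Morrison--Walker \cite{FGMW} for detecting exotic $4$-spheres, and behind the searches through zero surgeries in \cite{MP,DG}. The identification of $s$ with an instanton invariant \cite{KM}, quoted in \cite{LL2}, would have answered it, but turned out to be incorrect \cite{Gon}. Manolescu--Marengon--Sarkar--Willis \cite{MMSW} proved the genus bound for $s$ in Gluck twists by means of an adjunction inequality in $\#^k\overline{\mathbb{CP}}{}^2$. Nakamura \cite{Nak} applied that inequality to the examples of \cite{MP}. See \cite{Man} for a survey.

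Reduction to sums of projective planes cannot settle the question about torsion, since Brod \cite{Bro} has shown that the negative amphichiral knot $8_{18}$ bounds no null-homologous disc in any $\#^k\mathbb{CP}^2$. Nor should one expect a purely algebraic answer, since Lipshitz \cite{Lip} has found $2$-torsion in the analogous group of local classes for integral Khovanov cohomology.

\subsection{Main results}
All manifolds are smooth and oriented unless we say otherwise. A \emph{$2$-handlebody} is a compact connected manifold built from handles of index at most $2$.

\begin{definition}
A closed $4$-manifold is \emph{admissible} if it is a connected summand of the double of a $4$-dimensional $2$-handlebody $W$ with $b_2(W)=0$.
\end{definition}

This class is closed under connected sum and orientation reversal. It contains every $X$ with $b_2(X)=0$ that can be built without $1$-handles or without $3$-handles, since $X\#-X$ is the double of $X\setminus B^4$. It contains the boundary of every $5$-dimensional $2$-handlebody with $b_2=0$, and so all the homotopy spheres associated with balanced presentations of the trivial group. No condition is placed on the fundamental group.

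\begin{theorem}\label{thm:class}
Let $X$ be admissible, and suppose that a knot $K$ bounds a connected surface of genus $g$ in $X\setminus B^4$. Then $H^0(K)$ contains a class of quantum degree $(n-1)(2g-1)$ which generates $H(K)[1/\pw']$.
\end{theorem}

This is exactly what a surface in $B^4$ would provide. As a result, the whole theory of genus bounds carries over.

\begin{theorem}\label{thm:cobordism}
Let $X$ be admissible, and suppose that knots $K_0$ and $K_1$ are joined by a connected cobordism of genus $g$ in $(S^3\times[0,1])\# X$. Then there are local maps of quantum degree $2(n-1)g$ in both directions between $C(K_0)$ and $C(K_1)$. In particular,
\[ |\gimel_n(K_0)(t)-\gimel_n(K_1)(t)|\leq tg\qquad\text{for all }t\in[0,1], \]
and the reduced and unreduced bounds of \cite{LL1} hold for every separable potential. If $g=0$, then $S_n(K_0)\cong S_n(K_1)$.
\end{theorem}

We now return to torsion.

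\begin{theorem}\label{thm:amphichiral}
If $K$ is negative amphichiral, then $S_n(K)$ is trivial and $\gimel_n(K)=0$ for all $n\geq2$. More generally, $S_n(\Pi(K))\cong S_n(\Pi(U))$ for every satellite operator $\Pi$.
\end{theorem}

Theorem~\ref{thm:cobordism} also lets $S_n$ obstruct properties of $3$-manifolds and of mapping classes.

\begin{proposition}\label{prop:surgery}
If $S_n(K)$ is non-trivial for some $n$, then $S^3_0(K)$ bounds no $2$-handlebody with $b_2=0$. In particular, no knot with the same zero surgery as $K$ is ribbon. If $K$ is also fibered, then its closed monodromy extends over no handlebody.
\end{proposition}

\subsection{Discussion}
A surface in a $2$-handlebody runs over each $2$-handle in a bundle of parallel sheets. To such a bundle we attach a polynomial
\[ u(y)=1+u_1y^{-1}+\dots+u_ry^{-r} \]
of cohomological operators. If the $u_j$ act nilpotently, then the knotting of the attaching circle can be forgotten. On the other hand, the product of these polynomials over all the passages through a $1$-handle is $1$, up to nilpotents. When $b_2=0$, these equations force every $u_j$ to be nilpotent.

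Two of the ingredients are borrowed. We model $1$-handles by Rozansky's projector \cite{Roz}, as in \cite{Wil,MMSW}. Our localization plays the role of the dual projector, which appears in the work of Sullivan--Zhang \cite{SZ}. To define $u(y)$ we apply the link splitting deformation of Batson--Seed \cite{BS} and Gorsky--Hogancamp \cite{GH}, in its colored form \cite{HRW}, to a single auxiliary circle.

We do not treat general rational homology balls, since the argument has no mechanism for cancelling $1$-handles and $3$-handles at the same time. We also say nothing about torsion that is not represented by negative amphichiral knots, should any exist.

\section{Definitions and conventions}

\subsection{Webs and foams}
We use the model of the equivariant theory given by $\mathfrak{gl}_n$ foams over $R$ \cite{RW,ETW}. See \cite{QR,RoW} for the comparison with matrix factorizations. Edges of webs are oriented and labelled, and those labelled $1$ are \emph{thin}. An edge labelled $0$ is erased, and a web with a label greater than $n$ is zero. We write $VV'$ for $V$ stacked on top of $V'$, $V\sqcup V'$ for webs placed side by side, and $\bar V$ for the reflection of $V$ with its orientation reversed.

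Maps are homogeneous, quantum shifts are suppressed, and `degree' on its own means cohomological degree. Tensor products are over $R$. Cobordisms act covariantly. We use the following standard facts, for which see \cite{RW,ETW,QR,RoW,Wu2}.

\begin{enumerate}[label=(F\arabic*)]
\item A closed web is isomorphic to the empty web tensored with its state space. This is a free $R$-module whose graded rank is given by the MOY calculus, and it is $A$ for a thin circle. The MOY relations lift to direct sum decompositions. The module $\Hom(V,V')$ is the state space of $\bar V\cup V'$, and bounded complexes of webs have two-sided duals.

\item A diagram of a tangled web gives a bounded complex of webs. We normalize crossings so that its homotopy type is unchanged by the second and third Reidemeister moves and by passing a strand over or under a vertex. The first Reidemeister move and the twisting of a vertex change it by an overall shift. Decorations move through crossings up to homotopy. For link diagrams of writhe zero, this normalization is the usual one.

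\item Suppose that a thin strand crosses a strand labelled $k$, and write $x$ and $x'$ for dots at its incoming and outgoing ends. The two resolutions are a web $M$ with middle edge labelled $k+1$ and a web $Z$ with middle edge labelled $k-1$. The positive and negative crossings are, respectively,
\[ Z\xrightarrow{\ \chi\ }M\qquad\text{and}\qquad M\xrightarrow{\ \chi'\ }Z, \]
with $M$ in degree $0$. After a choice of sign, both $\chi\chi'$ and $\chi'\chi$ equal $x-x'$.

\item Tangle cobordisms induce cochain maps, which depend up to homotopy only on the isotopy class. A link cobordism $\Sigma$ has quantum degree $(1-n)\chi(\Sigma)$.

\item Let $A'=A[1/\pw']$, and write $\alpha\in A'$ for the image of $x$. Let $\FF\supset A'$ be a field in which $\pw$ splits. A \emph{coloring} $\lambda$ of thin strands by roots of $\pw$ gives an idempotent $e_\lambda$ over $\FF$, which is a polynomial in the dots. For a link $L$, each $e_\lambda H(L;\FF)$ is one-dimensional. The matrix coefficient of a cobordism without closed components is non-zero exactly when the colorings of its two ends extend over it. The idempotent $e_\alpha$ of the constant coloring $\alpha$ is already defined over $A'$. The module $e_\alpha H(L;A')$ is free of rank one, and such cobordisms induce isomorphisms between these modules.
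\end{enumerate}

The statements over $A'$ can be checked at each closed point, that is, for each complex potential with a chosen simple root. There they follow from \cite{RoW} and \cite[\S4]{LL2}. For a knot we have $e_\alpha H(K;A')=H(K)[1/\pw']$.

\subsection{Bundles and projectors}
\begin{definition}
A \emph{bundle} $Y$ is a row of parallel strands consisting, in any order, of $m$ upward thin strands and $r$ downward strands with labels $k_1,\dots,k_r$, where $\sum k_j=m$. One bundle is \emph{smaller} than another if it has smaller $m$, or the same $m$ and larger $\sum k_j^2$.
\end{definition}

There are no infinite descending chains of bundles. We write $1=1_Y$ for the identity web, and $\cK_Y$ for the homotopy category of bounded complexes of webs from $Y$ to $Y$. A \emph{cup} is a web $b$ from the empty bundle to $Y$. A web $b\bar b'$, with $b$ and $b'$ cups, is \emph{split}.

Rozansky's projector $P=P_Y$ is the bar complex, whose term in degree $-j$ is
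\[ \bigoplus_{b_0,\dots,b_j} \Hom(b_0,b_1)\otimes\dots\otimes\Hom(b_{j-1},b_j)\otimes b_0\bar b_j . \]
The sum is over cups. It has a counit $\epsilon\colon P\to1$, and we put $Q=\Cone(\epsilon)$. The usual contraction of the bar complex shows that $Pb\to b$ and $\bar bP\to\bar b$ are homotopy equivalences. By duality, any map to $1$ from a bounded complex of split webs lifts up to homotopy to $P$. The filtration of $P$ by $j$ is exhaustive, and its graded pieces are sums of split webs.

We call $\Theta\in\cK_Y$ \emph{negligible} if $\Theta b\simeq0$ for every cup $b$. If $\Theta$ is negligible then so is $V\Theta V'$, for any bounded complexes $V$ and $V'$ of webs between bundles. A \emph{weak equivalence} is a map with negligible cone. Inverting the weak equivalences gives the Verdier quotient $\bK_Y$, a monoidal triangulated category. The endomorphisms of $1$ of even degree in $\bK_Y$ form a commutative $R$-algebra $\Lambda_Y$.

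Given a cohomological functor $\cG$ from $\cK_Y$ to graded $R$-modules, set
\[ \bG(D)=\operatorname*{colim}_{1\to F}\cG(FD), \]
where the colimit is over the filtered category of weak equivalences out of $1$.

\begin{lemma}\label{lem:localize}
The functor $\bG$ is cohomological and descends to $\bK_Y$. If $\cG$ vanishes on negligible complexes, then $\cG\to\bG$ is an isomorphism.
\end{lemma}

\begin{proof}
Filtered colimits are exact, and the last claim is immediate. For negligible $\Theta$, let $F'$ be the cone of the evaluation $\Theta\Theta^\vee\to1$. Then $1\to F'$ is a weak equivalence. The map $\Theta\to F'\Theta$ is zero, because $\Theta\Theta^\vee\Theta\to\Theta$ is split surjective. Applying this to each $F\Theta$ shows that $\bG(\Theta)=0$.
\end{proof}

Thus $\Lambda_Y$ acts on $\bG(D)=\bG(1\cdot D)$. For a functor of several variables, a bar means that we have made this construction in each variable.

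Finally, suppose that all strands of $Y$ are thin. A coloring $\lambda$ of $Y$ is \emph{balanced} if each root occurs equally often on upward and on downward strands.

\begin{lemma}\label{lem:balanced}
If $\lambda$ is not balanced, then $Pe_\lambda=0$. If $\lambda$ is balanced, then $Pe_\lambda\to e_\lambda$ is a homotopy equivalence and $\Theta e_\lambda\simeq0$ for negligible $\Theta$. This holds over $\FF$, and also over $A'$ when $\lambda=\alpha$.
\end{lemma}

\begin{proof}
An unbalanced coloring extends over no cup. For balanced $\lambda$, choose a tangle $T$ of arcs joining oppositely oriented ends of the same color. By (F5), the cobordism map $1\to T\bar T\to1$ acts on $e_\lambda$ by a unit. So $e_\lambda$ is a retract of a bounded complex of split webs.
\end{proof}

\section{A first example}
This section is for motivation only, and nothing in it is used later. Let $W$ have one $1$-handle, and one $2$-handle running $p$ times over it. Suppose that our surface meets the $2$-handle in two discs of opposite orientation. Replacing them by an annulus gives a surface of genus $g+1$ in $S^1\times B^3\subset B^4$. The quantum degree of its class is too large by $2(n-1)$, which is the degree of $\pw'$. So the task is to divide by $\pw'$.

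This is not always possible when $p=0$. Indeed, surgery along a curve on a pushed-in Seifert surface turns the trefoil into a slice knot in an $S^2$-bundle over $S^2$.

The bundle $Y$ here has two strands. It has essentially one cup, whose endomorphism ring is $A$. So $\Lambda_Y$ maps to the even Hochschild cohomology of $A$ over $R$, which is $A[u]/(u\,\pw')$ with $u$ of degree $2$. The multiples of $\pw'$ in $A$ are precisely the elements killed by $u$. Now the $p$ passages through the $1$-handle give $p$ copies of $u$. They are equal, since they slide along the attaching circle, and their sum turns out to vanish on every cup. This is how the hypothesis $p\neq0$ will enter.

\section{Proofs}

\subsection{Sliding boxes}
We need to move complexes of webs around a diagram in a natural way. Functoriality for tangle cobordisms does not cover this directly, so we prove the case that we use.

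Consider a rectangle containing a box, in which we may place a bounded complex $D$ of webs with given top and bottom ends. Let a bundle $Y$ run across the rectangle from west to east, passing over all the strands it meets, or under all of them. Write $\Phi_0(D)$ and $\Phi_1(D)$ for the complexes obtained when $Y$ runs north and south of the box, respectively.

\begin{lemma}\label{lem:slide}
The triangulated functors $\Phi_0$ and $\Phi_1$ between homotopy categories are naturally isomorphic.
\end{lemma}

\begin{proof}
Present a web $V$ as a stack of slices, each containing a single vertex, maximum or minimum $v$. By (F2) there are equivalences $\phi_v\colon\Phi_0(v)\to\Phi_1(v)$, and composing them gives $\phi_V$.

We first normalize these. Close off the eastern end of $Y$ with a web $b$ that repeatedly absorbs one of the $m$ thin strands into an adjacent strand of the opposite direction. By the digon relations, $\End(b)$ has non-negative quantum grading with $\CC$ in grading $0$. The same holds for $\End(v)$ and $\End(1_Y)$. Pulling $b$ westwards, one strand at a time, gives equivalences $\rho_i$ from the closed-off version of $\Phi_i(V)$ to $b\sqcup V$. They take place outside the box, so they commute with all foams inside it. The automorphism $\rho_1\phi_v\rho_0^{-1}$ of $b\sqcup v$ is a scalar, and we rescale $\phi_v$ to make it $1$. Then $\rho_1\phi_V\simeq\rho_0$ for all $V$.

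The complex of maps from $\Phi_i(V)$ to $\Phi_j(V')$ is the complex of the planar web $\bar V\cup V'$ with some unlinked circles lying over or under it. Hence its cohomology is
\begin{equation}\label{eq:hom}
\Hom(V,V')\otimes\End(1_Y),\quad\text{concentrated in degree }0.
\end{equation}

We claim that $\phi_{V'}\Phi_0(f)\simeq\Phi_1(f)\phi_V$ for each foam $f\colon V\to V'$. By general position, $f$ is a composite of three kinds of moves. The first exchanges the heights of distant pieces, and there the claim is clear. The second adds a decoration, and there it follows from (F2). The third replaces a small web $v$ by $v'$ by means of the cone on $\bar v\cup v'$, which is a circle, a theta web or a tetrahedral web. This cone spans the part of $\Hom(v,v')$ of lowest quantum degree. By \eqref{eq:hom}, the two sides of the claim for $v\to v'$ therefore lie in a one-dimensional space. After closing off with $b$, both become the non-zero map $\rho_1^{-1}(b\sqcup f)\rho_0$. So they agree.

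To pass to complexes, let $\mathcal D$ be the dg category with objects the $\Phi_i(V)$. Both functors factor through the truncation $\tau_{\leq0}\mathcal D$. By \eqref{eq:hom}, the functor $\tau_{\leq0}\mathcal D\to H^0\mathcal D$ is a quasi-equivalence, so it induces an equivalence on homotopy categories of twisted complexes. We have just shown that our functors become isomorphic after composing with it.
\end{proof}

A box also slides through the projectors. If $D$ is a bounded complex of webs between two bundles, then in any closed diagram the maps
\begin{equation}\label{eq:central}
PD\longleftarrow PDP\longrightarrow DP
\end{equation}
are quasi-isomorphisms. This follows by filtering $PD$ and $DP$, whose graded pieces are split. The maps are natural in $D$ and commute with the counits to $D$. So they also give a natural identification of $QD$ with $DQ$.

\subsection{The auxiliary circle}
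Let $Y$ be a bundle with $r$ downward strands. Let $\cE\in\cK_Y$ be $1_Y$ encircled by a thin circle, whose northern arc passes over $Y$ and whose southern arc passes under it. Orient the circle so that its crossings with the downward strands are positive. Let $\cO$ be obtained by changing all the southern crossings. By (F2),
\begin{equation}\label{eq:unlink}
\cO\simeq A\otimes1\qquad\text{and}\qquad\cE b\simeq A\otimes b\ \text{ for every cup }b.
\end{equation}

Introduce a variable $y$ of degree $2$. Replace the differential by $\chi+y\chi'$ at each positive crossing, and by $\chi'+y\chi$ at each negative one. The square of the total differential is $y\sum(x-x')$, and this sum telescopes to zero around the circle. We obtain bounded below complexes $\cE_y$ and $\cO_y$. By homological perturbation, \eqref{eq:unlink} extends to $y$-linear equivalences
\[ \cO_y\simeq A[y]\otimes1\qquad\text{and}\qquad\cE_yb\simeq A[y]\otimes b. \]
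The right-hand sides lie in even degrees, so their differentials are zero. A $y$-linear map of degree $0$ between complexes of this form cannot involve $y$. In particular, a dot on the circle still acts as multiplication by $x$.

There is a map $\psi_+$ of degree $2$ from the deformed positive crossing to the deformed negative one, given by the identity on $Z$ and by $y$ on $M$. There is a map $\psi_-$ of degree $0$ in the other direction, given by the identity on $M$ and by $y$ on $Z$. Both commute with the differentials. Applying them along the southern arc gives $\psi\colon\cE_y\to\cO_y$ of degree $2r$, and hence a map of degree $0$,
\[ \Psi=y^{-r}\psi\colon\cE_y\longrightarrow y^{-r}A[y]\otimes1 . \]
For a cup $b$, degree considerations give
\begin{equation}\label{eq:theta}
\Psi b=\theta_b\quad\text{for an $A$-linear endomorphism $\theta_b$ of }A\otimes b.
\end{equation}
The map $\theta_b$ is invertible, because $\psi$ is invertible once $y$ is.

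Let $\pi\colon\cE_y\to A[y]\otimes1$ be $\Psi$ followed by discarding the negative powers of $y$. The map $\psi$ is termwise split injective with bounded cokernel, so $\Cone(\pi)$ is equivalent to a bounded complex. This complex is negligible by \eqref{eq:theta}. Let $s\colon F\to1$ be the fibre of the composite
\[ 1\longrightarrow A[y]\otimes1\longrightarrow\Cone(\pi), \]
where the first map is the unit of $A[y]$. Then $s$ is a weak equivalence, and it lifts through $\pi$ to a map $\sigma\colon F\to\cE_y$. In other words,
\[ \Psi\sigma\simeq\hat u(y):=s+\hat u_1y^{-1}+\dots+\hat u_ry^{-r} \]
for some maps $\hat u_j\colon F\to A\otimes1$ of degree $2j$.

\begin{definition}
Fix such a choice for each $Y$. Put $u_j=\hat u_js^{-1}\in A\otimes\Lambda_Y$ and
\[ u_Y(y)=1+u_1y^{-1}+\dots+u_ry^{-r}. \]
The \emph{coordinates} of $u_j$ are its coefficients in the basis $1,x,\dots,x^{n-1}$ of $A$.
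\end{definition}

Setting $y=0$ in $\sigma$ and composing with $s^{-1}$ gives a morphism $\sigma_0\colon1\to\cE$ in $\bK_Y$.

\begin{lemma}\label{lem:circle}
The map $A\otimes1\to\cE$ with components $x^j\sigma_0$ is an isomorphism in $\bK_Y$. It preserves both gradings and commutes with dots on the circle. There is also such an isomorphism for the oppositely oriented circle.
\end{lemma}

\begin{proof}
On a cup $b$ this map is $\theta_b^{-1}$, and a homogeneous automorphism of a non-zero object $A\otimes b$ has quantum degree $0$. For the other orientation, repeat the construction with the number of upward strands in place of $r$.
\end{proof}

The next two lemmas give the two properties of $u_Y$ announced in the introduction.

\begin{lemma}\label{lem:product}
Let $b$ be a cup for $Y=Y_1\sqcup\dots\sqcup Y_p$, where each $Y_i$ is a bundle. Use the multiplication of $A$ to form
\[ \hat u_{Y_1}(y)\cdots\hat u_{Y_p}(y)\colon F_{Y_1}\sqcup\dots\sqcup F_{Y_p}\longrightarrow A[y^{-1}]\otimes1_Y. \]
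For each $j\geq1$, the coefficient of $y^{-j}$ becomes null-homotopic when stacked on $b$.
\end{lemma}

\begin{proof}
Join the $p$ circles by saddles in the gaps between the bundles. These saddles avoid the crossings. So they give cochain maps from the side-by-side product of the $\cE_y(Y_i)$, taken over $\CC[y]$, to $\cE_y(Y)$, and likewise for $\cO_y$. These maps commute with $\psi$.

The map for $\cO_y$ becomes a map $A^{\otimes p}[y]\otimes1\to A[y]\otimes1$ of degree $0$. It is determined at $y=0$, where by (F4) it is multiplication, up to a non-zero scalar. Thus the product in the statement factors through $\Psi$ for the bundle $Y$. By \eqref{eq:theta}, $\Psi b$ involves no negative powers of $y$.
\end{proof}

\begin{lemma}\label{lem:top}
Let $Y$ be non-empty. Let $\cG$ be a cohomological functor on $\bK_Y$ that vanishes on every composite $VV'$ of complexes passing through a smaller bundle. Then $u_r\colon\cG(1)\to A\otimes\cG(1)$ is injective.
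\end{lemma}

\begin{proof}
Choose a downward strand $c$ whose label $k$ is minimal. We use a superscript $Z$ or $M$ to indicate that the southern crossing on $c$ has been resolved. At $y=0$, the map $\psi_+$ is projection onto $Z$ followed by inclusion of $Z$. So, omitting shifts, $u_r$ is the composite
\[ 1\xrightarrow{\ \sigma_0\ }\cE\xrightarrow{\ \mu\ }\cE^Z\xrightarrow{\ \nu\ }\cO^Z\xrightarrow{\ \iota\ }\cO, \]
where $\nu$ changes the other southern crossings. We show that $\cG$ takes each of $\iota$, $\mu\sigma_0$ and $\nu$ to an injection.

\emph{The map $\iota$.} In $\cO^Z$ and $\cO^M$, the thin arc that remains of the circle passes over everything it meets. It can therefore be shrunk to form a digon on $c$. Hence the three terms of the triangle $\cO^Z\to\cO\to\cO^M$ are equivalent to sums of $k$, $n$ and $n-k$ copies of $1$, each sum lying in a single degree. Applying $\Hom(1,-)$ and comparing ranks shows that the non-zero terms all lie in the same degree. So the connecting map vanishes and $\iota$ is split injective.

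\emph{The map $\mu\sigma_0$.} Let $b$ be a cup. In $\cE^Zb$ and $\cE^Mb$, slide the northern arc southwards over $b$ and off it. The thin arc now passes under everything it meets. The preceding argument shows that $\cE^Zb$ is a sum of $k$ copies of $b$, and that $\mu b$ is split surjective. By Lemma~\ref{lem:circle}, the map with components $x^j\mu\sigma_0b$, for $0\leq j<n$, is then split surjective.

Take $x$ to be the dot on the thin edge entering $Z$. This edge merges into the bottom end of $c$. So $x$ satisfies a monic equation of degree $k$ whose coefficients are decorations at that end, and such decorations commute with all morphisms. The components with $j\geq k$ are therefore redundant. It follows that
\[ (x^j\mu\sigma_0)_{0\leq j<k}\colon1^{\oplus k}\longrightarrow\cE^Z \]
is split surjective on every cup. By comparing ranks it is an isomorphism on every cup, and so an isomorphism in $\bK_Y$. In particular, $\mu\sigma_0$ is split injective.

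\emph{The map $\nu$.} At $y=0$, the kernel and cokernel of $\psi_+$ are copies of $M$, and those of $\psi_-$ are copies of $Z$. So $\Cone(\nu)$ is an iterated extension of diagrams in which the southern crossing on a second strand $d$ is also resolved. It is resolved to $M$ if $d$ points down, and to $Z$ if $d$ points up.

Picture the strands as vertical lines in space, and the circle as a horizontal curve touching $c$ and $d$. Raise the arc that runs from $c$ to $d$, and lower the arc that runs back. The original horizontal plane now meets $c$ in an edge labelled $k-1$. If $d$ points down and has label $k'$, the plane meets it in an edge labelled $k'+1$. If $d$ points up, the plane misses it. Since $k'\geq k$, in both cases the diagram is zero or passes through a smaller bundle. Hence $\cG(\nu)$ is an isomorphism.
\end{proof}

\subsection{Handlebodies}
Fix a $4$-dimensional $2$-handlebody $W$ with one $0$-handle and $b_2(W)=0$. Orient its attaching circles $\gamma_1,\dots,\gamma_l$.

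We may assume that every passage of an attaching circle over a $1$-handle is positive. To arrange this, for each $1$-handle $h$ add a new $1$-handle $h'$, and a cancelling $2$-handle running once positively over each of $h$ and $h'$. A slide over this $2$-handle, along an arc in the belt sphere of $h$, replaces a negative passage over $h$ by a positive passage over $h'$. Let $d_{hi}$ be the number of passages of $\gamma_i$ over $h$. Since $b_2(W)=0$, the matrix $(d_{hi})$ has linearly independent columns.

Draw a Kirby diagram with the blackboard framing, in which each dotted circle surrounds a row of parallel upward strands. Choose a bundle $Y_i$ for each $i$, and choose $\mathbf C=(C_1,\dots,C_l)$ with $C_i\in\{1,P,Q\}$. Given $D_i\in\cK_{Y_i}$, form a closed diagram as follows.
\begin{itemize}
\item Replace $\gamma_i$ by $Y_i$, and insert $D_iC_i$ at one point of it.
\item Replace each dotted circle by the projector $P$ on the union of the bundles passing through it.
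\item Add a split diagram, of writhe zero, of a fixed knot $K$.
\end{itemize}
Write $\cH_{\mathbf C}(D_1,\dots,D_l)$ for its cohomology. By Lemma~\ref{lem:slide} and \eqref{eq:central}, a box can be moved along $\gamma_i$, naturally in its own contents and in those of the other boxes. This includes boxes with different bundles at their two ends. Moving such a box all the way round gives natural isomorphisms
\begin{equation}\label{eq:trace}
\cH_{\mathbf C}(\dots,VV',\dots)\cong\cH_{\mathbf C}(\dots,V'V,\dots),
\end{equation}
where the two sides may use different bundles on $\gamma_i$.

\begin{proposition}\label{prop:nilpotent}
For all $i$ and all $j\geq1$, the coordinates of the coefficient of $y^{-j}$ in $u_{Y_i}(y)$ act locally nilpotently on $\bH_{\mathbf C}(D_1,\dots,D_l)$.
\end{proposition}

\begin{proof}
Fix a $1$-handle $h$. Immediately above its projector, insert an extra box on each passage. This defines a functor $\cH^+$ of more variables.

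Sliding the extra boxes on $\gamma_i$ until they sit on top of $D_i$ identifies $\cH^+$ with $\cH_{\mathbf C}$ evaluated on products. Localize in the top factor of each product. The result already vanishes when any other factor is negligible, so by Lemma~\ref{lem:localize} further localization does not change it. Thus, when all the extra boxes contain $1$, we have
\[ \bH^+\cong\bH_{\mathbf C}(D_1,\dots,D_l), \]
and each extra box on $\gamma_i$ gives the original action of $\Lambda_{Y_i}$.

The definition of $\bH^+$ makes sense with any complex in place of the projector at $h$. It is cohomological in that complex, and it commutes with direct sums and increasing unions. Let $\xi$ be a coordinate of a non-constant coefficient of the product of the polynomials $u(y)$ over the extra boxes. By Lemma~\ref{lem:product}, $\xi$ acts as zero when a split web is placed at $h$. Hence $\xi^{j+1}$ acts as zero when the $j$-th stage of the filtration of $P$ is placed there. So $\xi$ acts locally nilpotently for $P$ itself.

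Let $\Lambda$ be the quotient of the commutative $\CC$-algebra $\bigotimes_i\Lambda_{Y_i}$ by the ideal of elements acting locally nilpotently. We have shown that
\[ \prod_iu_{Y_i}(y)^{d_{hi}}=1\quad\text{in }(A\otimes\Lambda)[y^{-1}]\text{, for every }h. \]
Write $u_{i,j}$ for the coefficient of $y^{-j}$ in $u_{Y_i}$. Suppose inductively that $u_{i,j'}=0$ in $A\otimes\Lambda$ for all $i$ and all $0<j'<j$. Then $\sum_id_{hi}u_{i,j}=0$ for every $h$. The columns of $(d_{hi})$ are independent, so $u_{i,j}=0$ for all $i$.
\end{proof}

Write $\mathbf 1=(1,\dots,1)$ and $\mathbf P=(P,\dots,P)$.

\begin{proposition}\label{prop:iso}
The counits induce an isomorphism $\cH_{\mathbf P}\to\bH_{\mathbf 1}$.
\end{proposition}

\begin{proof}
Filtering $P$ shows that $\cH_{\mathbf P}$ vanishes when any argument is negligible. So $\cH_{\mathbf P}=\bH_{\mathbf P}$. We change the $C_i$ from $P$ to $1$ one at a time. By the long exact sequences, it suffices to show that $\bH_{\mathbf C}$ vanishes identically whenever some $C_i=Q$.

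We use induction on the bundle $Y_i$. If it is empty, then $Q$ is contractible. Otherwise, localize and fix all the other variables, and write $\cG$ for the remaining functor of $D_i$, whichever bundle is placed on $\gamma_i$.

Suppose that $VV'$ passes through a smaller bundle. A class in $\bG(VV')$ is represented in some $\cG(FVV')$, which by \eqref{eq:trace} is $\cG(V'FV)$. By induction it dies in $\cG(F'V'FV)$, for some weak equivalence $1\to F'$. By naturality of \eqref{eq:trace}, it therefore dies under the weak equivalence $FVV'\to FVF'V'$. Hence $\bG(VV')=0$.

Lemma~\ref{lem:top} now applies to the functor $D\mapsto\bG(DD_i)$. It says that no non-zero element of $\bG(D_i)$ is killed by all the coordinates of $u_r$. These coordinates commute, and they are locally nilpotent by Proposition~\ref{prop:nilpotent}. Therefore $\bG(D_i)=0$.
\end{proof}

Once each bundle carries a projector, its knotting is irrelevant. Let $L^P$ be the diagram obtained by erasing the dotted circles, replacing each $\gamma_i$ by $Y_i$, and inserting $P_{Y_i}$. Let $O^P$ be obtained in the same way from a crossingless diagram of the $l$-component unlink.

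\begin{lemma}\label{lem:unknot}
There is a bigraded isomorphism $H(K\sqcup L^P)\cong H(K\sqcup O^P)$ which commutes with dots on $K$ and with decorations at the ends of the projectors.
\end{lemma}

\begin{proof}
Replace the $i$-th projector by $b_i\bar b_i'$. For either diagram this gives a complex of $R$-modules depending functorially on the webs $b_i$ and $\bar b'_i$. By Lemma~\ref{lem:slide}, we can slide each $\bar b'_i$ along $\gamma_i$ until it meets $b_i$. So in both cases the cohomology is naturally isomorphic to $\bigotimes_i\Hom(b_i',b_i)$, in degree $0$. Truncation then gives a zigzag of natural quasi-isomorphisms between the two functors. Apply the bar construction and tensor with $C(K)$.
\end{proof}

\subsection{Surfaces}
We are now ready to prove the main results.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $\Sigma$ be the surface. After taking a connected sum away from $\Sigma$, we may assume that $X$ is the double of $W$. Then $X$ is obtained from $W$ by attaching a $2$-handle along a $0$-framed meridian of each $\gamma_i$, followed by $3$-handles and a $4$-handle \cite[Example 4.6.3]{GS}.

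\emph{Step 1: positioning the surface.} Put the deleted ball inside the $0$-handle. By general position, $\Sigma$ can be pushed off the handles of index $3$ and $4$. We may assume that it meets the $2$-handles in parallel copies of their cores. Let there be $N$ such discs, of which $N'$ lie in the meridional handles. Counted with sign, the discs form a cellular cycle. The meridional handles have zero cellular boundary and $b_2(W)=0$, so the signed count over each $\gamma_i$ is zero. The discs over $\gamma_i$ therefore define a bundle $Y_i$ of thin strands. Let $E_i\in\cK_{Y_i}$ be $1_{Y_i}$ encircled by the boundaries of the corresponding meridional discs.

We may also assume that $\Sigma$ meets each $1$-handle $h$ in a product $T_h\times[0,1]$, where $T_h\subset B^3$ is a tangle. Drill out an arc, disjoint from $\Sigma$, from the deleted ball to a point on the boundary of the $0$-handle far from the diagram. What remains of $\Sigma$ in the $0$-handle is then a surface in a $4$-ball. Its boundary is the split union of $K$ with the cabled Kirby diagram, in which $T_h\bar T_h$ has been inserted at each dotted circle. All our diagrams have writhe zero, since each $Y_i$ has equally many strands in the two directions.

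\emph{Step 2: a cohomology class.} Apply to the class of this surface the cobordism maps $T_h\bar T_h\to1$ given by $T_h\times[0,1]$. We obtain a class
\[ z_1\in H^0(K\sqcup L'), \]
where $L'\subset S^3$ is the $N$-component cable with the dotted circles erased. It is the class of a connected surface in $B^4$, diffeomorphic to $\Sigma$ with $N$ discs removed. So its quantum degree is $(1-n)(1-2g-N)$. By (F5), its components at non-constant colorings vanish over $\FF$, and $e_\alpha z_1$ is a generator over $A'$.

Each $T_h\bar T_h$ is a complex of split webs, so its map to $1$ lifts to $P$. Hence $z_1$ is the image, under the counits at the $1$-handles, of a class $\zeta\in\cH_{\mathbf 1}(E_1,\dots,E_l)$.

\emph{Step 3: passing to an unlink.} Write $U^N$ for the $N$-component unlink, and consider the composite
\begin{align*}
\cH_{\mathbf 1}(E_1,\dots,E_l)&\longrightarrow\bH_{\mathbf 1}(E_1,\dots,E_l)\\
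&\ \cong\ A^{\otimes N'}\otimes\bH_{\mathbf 1}(1,\dots,1)&&\text{(Lemma~\ref{lem:circle})}\\
&\ \cong\ A^{\otimes N'}\otimes\cH_{\mathbf P}(1,\dots,1)&&\text{(Proposition~\ref{prop:iso})}\\
&\longrightarrow A^{\otimes N'}\otimes H(K\sqcup L^P)&&\text{(counits at the $1$-handles)}\\
&\ \cong\ A^{\otimes N'}\otimes H(K\sqcup O^P)&&\text{(Lemma~\ref{lem:unknot})}\\
&\longrightarrow H(K\sqcup U^N)&&\text{(the remaining counits).}
\end{align*}
Every map preserves both gradings and commutes with the dots on $K$ and on the meridional circles. Let $z_2$ be the image of $\zeta$.

\emph{Step 4: following the colorings.} Let $\lambda$ be a coloring of the bundles $Y_i$. If it is unbalanced on some bundle, then $e_\lambda z_2=0$ by Lemma~\ref{lem:balanced}.

Suppose that it is balanced on every bundle. Work over $\FF$, or over $A'$ if $\lambda=\alpha$. Let $\cT_\lambda(D_1,\dots,D_l)$ be the cohomology of our diagram with $D_ie_\lambda$ inserted on $\gamma_i$ and with no projectors at all. By Lemma~\ref{lem:balanced}, it vanishes when any argument is negligible. So the natural map $\cH_{\mathbf 1}\to\cT_\lambda$, which takes $\zeta$ to $e_\lambda z_1$, factors through $\bH_{\mathbf 1}$. Lemmas~\ref{lem:circle}, \ref{lem:balanced} and~\ref{lem:unknot} give isomorphisms
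\begin{align*}
e_\lambda H(K\sqcup L')=\cT_\lambda(E_1,\dots,E_l)&\cong A^{\otimes N'}\otimes\cT_\lambda(1,\dots,1)\\
&\cong A^{\otimes N'}\otimes e_\lambda H(K\sqcup L^P)\cong e_\lambda H(K\sqcup U^N).
\end{align*}
By naturality, their composite takes $e_\lambda z_1$ to $e_\lambda z_2$, and it commutes with the remaining dots. Hence the components of $z_2$ at non-constant colorings of $K\sqcup U^N$ vanish over $\FF$, and $e_\alpha z_2$ is a generator over $A'$.

Finally, cap off $U^N$ with $N$ discs. This takes $z_2$ to a class $z\in H^0(K)$ of quantum degree $(1-n)(1-2g)$. The element $e_\alpha z$ and the image of $e_\alpha z_2$ both lie in the free module $e_\alpha H(K;A')$. They agree over $\FF$, so they are equal. By (F5), $e_\alpha z$ is a generator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cobordism}]
Remove a neighborhood of an arc on the cobordism joining its two ends. This shows that $-K_0\#K_1$ bounds a connected surface of genus $g$ in $X\setminus B^4$. Let $z$ be a cocycle representing the class given by Theorem~\ref{thm:class}. There is a pair of pants in $S^3\times[0,1]$ from $K_0\sqcup(-K_0\#K_1)$ to $K_1$, containing a vertical arc of basepoints. Inserting $z$ into its cobordism map gives an $A$-linear map $C(K_0)\to C(K_1)$ of quantum degree $2(n-1)g$. It is local by (F5). Turning the cobordism upside down gives the map in the other direction.

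The cone of a local map is contractible over $A'$. So, after specializing to a complex potential, the map induces an isomorphism on the eigenspace of each simple root. The specialized map is $\CC[x]$-linear and has filtered degree $2(n-1)g$. These are the only properties of cobordism maps used to derive the genus bounds in \cite{LL1} and in \cite[\S4]{LL2}.

For $g=0$ we argue as in \cite[\S5]{LL2}. All summands other than $S_n$ are acyclic over $A'$, so we get local maps of quantum degree $0$ in both directions between $S_n(K_0)$ and $S_n(K_1)$. Their composites are non-nilpotent endomorphisms of indecomposable complexes, and hence are isomorphisms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surgery}]
Suppose that $S^3_0(K)$ bounds a $2$-handlebody $W_0$ with $b_2=0$. By duality $H_2(W_0,\partial W_0;\mathbb Q)=0$, so the core of the surgery solid torus has infinite order in $H_1(W_0)$. Attach a $2$-handle along this core so as to undo the surgery. The result is a $2$-handlebody with $b_2=0$ and boundary $S^3$, in which $K$ bounds the new cocore. Capping it off gives an admissible manifold, so $S_n(K)$ is trivial by Theorem~\ref{thm:cobordism}.

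The exterior of a ribbon disc is such a $W_0$. So is a handlebody bundle over $S^1$ with boundary $S^3_0(K)$, as in \cite{CG}. Indeed, it is a $2$-handlebody with $\chi=0$ whose first homology is a quotient of that of its boundary.
\end{proof}

\section{Amphichiral knots}
Write $K\approx K'$ if $K$ and $K'$ are concordant in $(S^3\times[0,1])\#X$ for some admissible $X$. This is an equivalence relation. Since $b_2(X)=0$, such a concordance respects the Seifert framings, so $\approx$ is preserved by satellite operators, and in particular by connected sums.

\begin{lemma}\label{lem:strong}
Suppose that $K$ is preserved by an orientation-reversing involution of $S^3$ which has exactly two fixed points, both on $K$. Then $K\approx U$.
\end{lemma}

\begin{proof}
The involution induces a free involution of $S^3_0(K)$. Gluing the zero trace of $K$ to the mapping cylinder of the quotient map gives a closed manifold in which $K$ is slice \cite{Kaw}. Levine \cite{Lev} proved that its diffeomorphism type does not depend on $K$.

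For the unknot, the involution of $S^1\times S^2$ is a half turn of $S^1$ together with a reflection of $S^2$. The manifold is then an $S^2$-bundle over the union of a disc and a M\"obius band. A vector bundle of rank $3$ over $\mathbb{RP}^2$ splits off a trivial line. So our manifold is the double of a disc bundle over $\mathbb{RP}^2$, which is a $2$-handlebody with $b_2=0$.
\end{proof}

Not every negative amphichiral knot has such an involution. To treat the others we use the JSJ decomposition, following the strategy by which Di Prisa--Lee--\c{S}avk \cite{DLS} proved that they are rationally slice. We include the argument because we need control over the $4$-manifold.

\begin{proof}[Proof of Theorem~\ref{thm:amphichiral}]
By Theorem~\ref{thm:cobordism}, it suffices to show that $K\approx U$. We use induction on the number of JSJ pieces of the exterior of $K$, which we may assume to be a non-trivial knot.

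If $K$ is composite, then each of its prime factors is either negative amphichiral or can be paired with its inverse, and the induction applies. Torus knots and cable knots are chiral. In the remaining case, the piece containing the boundary is the exterior of a hyperbolic link $K_0\cup L$, where $L=\bigcup L_j$ is a possibly empty unlink \cite{Bud}. We recover $K$ by splicing, that is, by replacing a neighborhood of each $L_j$ with the exterior of a knot $J_j$, exchanging meridian and longitude.

By Mostow rigidity, the symmetry of $K$ can be isotoped to be an isometry on this piece. It then extends to a diffeomorphism $f$ of $(S^3,K_0\cup L)$ of finite order, reversing the orientations of $S^3$ and $K_0$. Thus $f^2$ fixes $K_0$ pointwise.

We claim that $f^2=1$. If not, then $K_0$ is the axis of a rotation by the Smith conjecture, and so $L$ is non-empty. By the equivariant Dehn lemma \cite{Edm}, longitudes of $L$ bound an $f^2$-invariant family of disjoint discs in the exterior of $L$. A disc that meets the axis is itself invariant, so it meets the axis just once. Hence $L_1$ bounds a disc meeting the rest of $K_0\cup L$ at most once. This contradicts hyperbolicity.

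We now deal with the components of $L$. If $f$ preserves $L_j$ with its orientation, then the exterior of $J_j$ has an orientation-reversing diffeomorphism preserving the oriented meridian. So $J_j$ is negative amphichiral, and $J_j\approx U$ by induction. We may therefore erase $L_j$ without changing $K$ up to $\approx$. If $f$ exchanges two components, we carry out the two splices and extend $f$ over them as an involution. We are left with an involution $f$ of $S^3$ reversing every component of a link $K_1\cup L''$. Here $L''$ is an unlink, and $K$ is equivalent to the result of splicing $K_1$ along $L''$.

The fixed set of $f$ is either two points or a sphere. In the first case $L''$ is empty, since each reversed component contains two fixed points, and Lemma~\ref{lem:strong} applies.

In the second case, $K_1\cup L''$ is the double of a tangle $T$ of arcs in a ball, and so it bounds the disjoint discs $T\times[0,1]$ in $B^4$. By the equivariant Dehn lemma, $L''$ bounds disjoint invariant discs in $S^3$. Their halves show that the arcs of $T$ belonging to $L''$ form a trivial tangle. The slice discs for $L''$ are therefore standard. Puncturing all the discs gives a concordance in $S^3\times[0,1]$ from $K_1\cup L''$ to an unlink, which is a product on $L''$. Splicing at every level turns it into a concordance from the spliced knot to $U$.
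\end{proof}

\end{document}
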